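\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ep}{\epsilon}

\title{\bf Vertex operator approach to the semi-infinite XXZ spin chain:\\
general boundary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The boundary vacuum state of the massive semi-infinite XXZ spin chain has been
known for diagonal and triangular boundaries. We treat a general boundary field.
(1) We bosonize the boundary vacuum state in the level-one module of
$U_q(\widehat{sl}(2))$ and prove its uniqueness. It is a $q$-exponential times a
$q$-Bessel function of Chevalley generators, applied to a Gaussian state.
(2) For a real magnetic field we prove that this vector defines a ground state of
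the spin chain. The heuristic identification of vertex operators with half
transfer matrices is not used.
(3) We express every entry of the density matrix of the first $N$ sites as one
$N$-fold integral, and sum the three components of the boundary magnetization.
\end{abstract}

\section{Introduction}

In the vertex operator approach \cite{DFJMN,JM}, a half-infinite row of spins is
replaced by a level-one module of a quantum affine algebra, and correlation
functions are computed with free bosons. We apply it to the Hamiltonian
\begin{equation}\label{H}
H_B=-\frac12\sum_{k=1}^\infty
(\sigma^x_{k+1}\sigma^x_k+\sigma^y_{k+1}\sigma^y_k+\Delta\sigma^z_{k+1}\sigma^z_k)
+h_z\sigma_1^z+h_+\sigma_1^++h_-\sigma_1^-,
\end{equation}
where $\Delta=(q+q^{-1})/2$ and $-1<q<0$. The boundary vacuum state was found in
\cite{JKKKM} for $h_\pm=0$, and in \cite{BB,BK} for $h_+h_-=0$. The latter state
and its boundary magnetization form the first of the two main results reviewed by
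Kojima \cite{Kojima}. A real magnetic field has $h_-=\overline{h_+}$, so these
results cover no real field with a transverse component.

We remove the condition $h_+h_-=0$. We construct the vacuum state
(Theorem \ref{thm:vac}), prove that it is unique (Theorem \ref{thm:uniq}) and gives
a ground state (Theorem \ref{thm:gs}), and compute all its local correlation
functions (Theorem \ref{thm:cor}). Even for a diagonal boundary, uniqueness and
minimality of the energy were assumed or inferred in \cite{JKKKM}, not proved.

The closest work on non-diagonal boundaries is the following.
Niccoli and Terras \cite{NT1} allow an arbitrary field at the first site and obtain
multiple integrals for part of a basis of local operators. In \cite{NT2} they obtain
all elementary blocks, when the field at the first site has one special
longitudinal value. Boundary one-point functions for general fields are accessible
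through the surface energy \cite{PR,QCYSW} and, at finite size, through the
$Q$-function \cite{BBR}. Hara \cite{Hara} derived integral formulae for the XYZ
chain with a general boundary from the face model states of Miwa and Weston
\cite{MW} and the tail operator of Lashkevich and Pugai \cite{LP}. That derivation
rests on graphical arguments and assumes the existence of the vacuum state of the
spin chain. We borrow its idea of passing to a face model. Here the passage is made
by an explicit operator on the module, a version of the elements of Babelon
\cite{Babelon} and Rosengren \cite{Rosengren}.

Section 2 deals with the boundary vacuum state, section 3 with the ground state
property, and section 4 with correlation functions. Section 5 is a conclusion.
Our notation is
\begin{gather*}
[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad
(x;p)_n=\prod_{j=0}^{n-1}(1-p^jx),\qquad
\Theta_p(x)=(p;p)_\infty(x;p)_\infty(p/x;p)_\infty,\\
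\exp_q(x)=\sum_{n\ge0}\frac{q^{n(n-1)/2}}{[n]!}x^n=((q^2-1)x;q^2)_\infty,\qquad
\theta_n=\frac{1+(-1)^n}{2}.
\end{gather*}
We always write $z=\zeta^2$ and $\eta=-q^{-1}\zeta^{-1}$. A function of $\zeta$ is
called \emph{symmetric} if it is invariant under $\zeta\to\zeta^{-1}$.

\section{XXZ spin chain with a general boundary}

\subsection{$R$-matrix and $K$-matrix}

Let $V={\bf C}v_+\oplus{\bf C}v_-$. Lower indices of matrices label rows.
The $R$-matrix is $R(\zeta)=\bar R(\zeta)/\kappa(\zeta)$, where
\[
\bar R(\zeta)=\begin{pmatrix}1&&&\\
&\frac{(1-z)q}{1-q^2z}&\frac{(1-q^2)\zeta}{1-q^2z}&\\[2pt]
&\frac{(1-q^2)\zeta}{1-q^2z}&\frac{(1-z)q}{1-q^2z}&\\&&&1\end{pmatrix},\qquad
\kappa(\zeta)=\zeta\frac{(q^4z;q^4)_\infty(q^2/z;q^4)_\infty}
{(q^4/z;q^4)_\infty(q^2z;q^4)_\infty}.
\]
Fix complex numbers $r_1,r_2,k_+,k_-$ with
\begin{equation}\label{par}
|r_1|,|r_2|<1,\qquad c:=r_1r_2=-k_+k_-\notin q^{2{\bf Z}}.
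\end{equation}
We write the general $K$-matrix \cite{dVG,GZ} as $K(\zeta)=\rho(\zeta)\bar K(\zeta)$, where
\begin{gather*}
\bar K(\zeta)=\begin{pmatrix}
(1+c)\zeta^{-1}-(r_1+r_2)\zeta&k_+(z-z^{-1})\\
k_-(z-z^{-1})&(1+c)\zeta-(r_1+r_2)\zeta^{-1}\end{pmatrix},\qquad
\rho(\zeta)=\frac{\varphi(z)}{\zeta\,\varphi^*(1/z)},\\
\varphi(z)=\frac{(q^6z^2;q^8)_\infty}{(q^8z^2;q^8)_\infty}
\prod_{j=1}^2\frac{(q^4r_jz;q^4)_\infty}{(q^2r_jz;q^4)_\infty},\qquad
\varphi^*(z)=(1-r_1z)(1-r_2z)\varphi(z).
\end{gather*}
The triangular matrices $K^{(\pm)}(\zeta;r,s)$ of \cite{Kojima} are the cases
$r_1=r$, $r_2=0$, $k_\pm=s$, $k_\mp=0$. We need three elementary facts.

First, matrix multiplication gives
\[
(k_-\zeta^{-1},1)K(\zeta)=\frac{\varphi(z)}{\varphi(1/z)}(k_-\zeta,1),\qquad
(\zeta^{-1},-k_+)K(\zeta)=\frac{\varphi^*(z)}{z^2\varphi^*(1/z)}(\zeta,-k_+).
\]
The two rows are independent since $c\ne1$. Hence $K(\zeta^{-1})K(\zeta)=1$.
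Moreover a column $\chi=(\chi_+,\chi_-)$ satisfies
$K(\zeta)\chi(\zeta)=\chi(\zeta^{-1})$ if and only if
\begin{equation}\label{scalar}
\varphi(z)(\chi_-+k_-\zeta\chi_+)\quad\text{and}\quad
z^{-1}\varphi^*(z)(\zeta\chi_+-k_+\chi_-)\quad\text{are symmetric}.
\end{equation}

Second, we have the crossing relation
\begin{equation}\label{cross}
K(\eta)_{-\ep_1}^{\ep_2}=\sum_{\ep_1',\ep_2'}
R(-qz)_{\ep_1'\ep_2'}^{\ep_1\ep_2}K(\zeta)_{-\ep_2'}^{\ep_1'}.
\end{equation}
Indeed, $\bar K$ and $\bar R$ satisfy it with the extra factor
$-(1-q^4z^2)/(q^2(1-z^2))$ on the right. The product of this factor with
\[
\frac{\rho(\eta)}{\rho(\zeta)}=-qz\,
\frac{(q^2z^{-2};q^4)_\infty(q^8z^2;q^4)_\infty}
{(q^4z^{-2};q^4)_\infty(q^6z^2;q^4)_\infty}
\]
is $1/\kappa(-qz)$.

Third, let $\check R_j$ be $R(\zeta)$ followed by the flip, acting on the sites
$j+1,j$, and let $K_1$ be $K(\zeta)$ on site 1. As in \cite{Sklyanin}, the product
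${\cal K}(\zeta)=\check R_N\cdots\check R_1K_1\check R_1\cdots\check R_N$ satisfies
\begin{equation}\label{der}
{\cal K}(1)=1,\qquad
\frac{d{\cal K}}{d\zeta}(1)=\frac{4q}{1-q^2}H_{N+1}+{\rm const}.
\end{equation}
Here $H_{N+1}$ is the part of \eqref{H} supported on the first $N+1$ sites, with
\begin{equation}\label{fields}
h_z=-\frac{1-q^2}{4q}\,\frac{(1+r_1)(1+r_2)}{(1-r_1)(1-r_2)},\qquad
h_\pm=\frac{1-q^2}{q}\,\frac{k_\pm}{(1-r_1)(1-r_2)}.
\end{equation}

We call the parameters \emph{Hermitian} if $r_1,r_2$ are real and
$k_-=\overline{k_+}$. Every field with $h_z>0$ and $h_-=\overline{h_+}$ comes from
Hermitian parameters satisfying \eqref{par}. To see this, put $b=-4q/(1-q^2)$.
The polynomial
\[
X^2-(1+b^2h_z^2+b^2|h_+|^2)X+b^2h_z^2
\]
has positive roots $X_1\le1\le X_2$. Define $r_j\in(-1,1)$ by
$(1+r_j)/(1-r_j)=\sqrt{X_j}$, and $k_\pm$ by \eqref{fields}.
Then $r_1r_2=-|k_+|^2\le0$.

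\subsection{Vertex operator approach}

We use the conventions of \cite{JM,JKKKM}. The generators $e_j,f_j,t_j$ of
$U_q(\widehat{sl}(2))$ have coproducts $e_j\otimes1+t_j\otimes e_j$,
$f_j\otimes t_j^{-1}+1\otimes f_j$ and $t_j\otimes t_j$. Let
\[
\Phi(\zeta)=\sum_\ep\Phi_\ep(\zeta)\otimes v_\ep:
V(\Lambda_i)\longrightarrow V(\Lambda_{1-i})\otimes V_\zeta
\]
be the intertwiners in the principal gradation, normalized on the highest weight
vectors by $\bra1\Phi_-\ket0=\bra0\Phi_+\ket1=1$. Put
$\Phi^*_\ep(\zeta)=\Phi_{-\ep}(-q^{-1}\zeta)$ and
$g=(q^2;q^4)_\infty/(q^4;q^4)_\infty$.

We quote the following from \cite{DFJMN,JM}. Every matrix element of
$\Phi_{\ep_1}(\zeta_1)\Phi_{\ep_2}(\zeta_2)$ is a Laurent polynomial times
$(q^6z_2/z_1;q^4)_\infty/(q^4z_2/z_1;q^4)_\infty$. It therefore converges for
$|\zeta_2/\zeta_1|<q^{-2}$. As identities of matrix elements,
\begin{gather}
\Phi_{\ep_2}(\zeta_2)\Phi_{\ep_1}(\zeta_1)=\sum_{\ep_1',\ep_2'}
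R(\zeta_1/\zeta_2)_{\ep_1\ep_2}^{\ep_1'\ep_2'}
\Phi_{\ep_1'}(\zeta_1)\Phi_{\ep_2'}(\zeta_2),\label{exch}\\
g\sum_\ep\Phi^*_\ep(\zeta)\Phi_\ep(\zeta)=1,\qquad
g\,\Phi_\ep(\zeta)\Phi^*_{\ep'}(\zeta)=\delta_{\ep\ep'}.\label{inv}
\end{gather}
The modules are
$V(\Lambda_i)={\bf C}[a_{-1},a_{-2},\dots]\otimes\bigoplus_n{\bf C}e^{\Lambda_i+n\alpha}$,
with $[a_m,a_n]=\delta_{m+n,0}[2m][m]/m$ and $\partial=i+2n$ on $e^{\Lambda_i+n\alpha}$.
On $V(\Lambda_i)$ one has
\begin{gather*}
\Phi_-(\zeta)=e^{P(z)}e^{Q(z)}e^{\alpha/2}(-q^3z)^{(\partial+i)/2}\zeta^{-i},\qquad
X^-(w)=e^{R^-(w)}e^{S^-(w)}e^{-\alpha}w^{-\partial},\\
P(z)=\sum_{n\ge1}\frac{q^{7n/2}z^n}{[2n]}a_{-n},\qquad
Q(z)=-\sum_{n\ge1}\frac{q^{-5n/2}z^{-n}}{[2n]}a_n,\\
R^-(w)=-\sum_{n\ge1}\frac{q^{n/2}w^n}{[n]}a_{-n},\qquad
S^-(w)=\sum_{n\ge1}\frac{q^{n/2}w^{-n}}{[n]}a_n,\\
t_0=q^{1-\partial},\qquad
E:=e_0t_0^{-1}=q^{-1}\oint\frac{dw}{2\pi i}\,wX^-(w).
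\end{gather*}
Normal ordering produces the factors
\begin{equation}\label{ope}
\begin{aligned}
\Phi_-(\zeta)X^-(w)&:\quad 1/(q(w-q^2z))\qquad(|w|<|q^2z|),\\
X^-(w)\Phi_-(\zeta)&:\quad 1/(w-q^4z)\qquad(|w|>|q^4z|),\\
X^-(w_1)X^-(w_2)&:\quad (w_1-w_2)(w_1-q^2w_2),\\
e^{Q(z_1)}e^{P(z_2)}&:\quad (q^2z_2/z_1;q^4)_\infty/(q^4z_2/z_1;q^4)_\infty.
\end{aligned}
\end{equation}
Put $F=f_0$, $\phi=\Phi_-(\zeta)$ and $\psi=\zeta\Phi_+(\zeta)$. The intertwining
relations for the node $0$ read
\begin{equation}\label{int}
\begin{aligned}
\phi E&=q^{-1}E\phi+q\psi,&\quad \phi F&=q^{-1}F\phi,&\quad \phi t_0&=qt_0\phi,\\
\psi E&=qE\psi,& \psi F&=qF\psi+\phi,& \psi t_0&=q^{-1}t_0\psi.
\end{aligned}
\end{equation}
Those for the node $1$ are obtained by exchanging $\Phi_+$ and $\Phi_-$.

Let $t$ denote transposition with respect to the symmetric bilinear form on
$V(\Lambda_i)$ defined by $(\ket i,\ket i)=1$, $t_j^{\,t}=t_j$ and $e_j^{\,t}=qt_jf_j$.
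Then $E^t=qF$. Transposing \eqref{int} and its analogue for the node $1$ shows that
the operators $\Phi_{-\ep}(\eta)^t$ obey the relations and the normalization of
$\Phi_\ep(\zeta)$. By uniqueness of the intertwiner,
\begin{equation}\label{transp}
\Phi_\ep(\zeta)^t=\Phi_{-\ep}(\eta)=\Phi^*_\ep(\zeta^{-1}).
\end{equation}

The transfer matrix is
\[
T_B(\zeta)=g\sum_{\ep,\ep'}\Phi^*_\ep(\zeta^{-1})K(\zeta)_\ep^{\ep'}\Phi_{\ep'}(\zeta).
\]
As in \cite{JKKKM}, we use \eqref{inv} to write the equations for the eigenvalue $1$ as
\begin{equation}\label{refl}
\sum_{\ep'}K(\zeta)_\ep^{\ep'}\Phi_{\ep'}(\zeta)\ket v=\Phi_\ep(\zeta^{-1})\ket v,\qquad
\sum_\ep\bra v\Phi^*_\ep(\zeta^{-1})K(\zeta)_\ep^{\ep'}=\bra v\Phi^*_{\ep'}(\zeta).
\end{equation}
Their precise meaning is as follows. Let $d$ act on the weight space
$\Lambda_i-n_0\alpha_0-n_1\alpha_1$ by $n_1$. Its eigenspaces are finite dimensional
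and stable under $E,F,t_0$. A ket is an element of their direct product for $i=0$,
and a bra is a linear functional on $V(\Lambda_0)$. The components of
$\Phi_\ep(\zeta)\ket v$ and $\bra v\Phi_\ep(\eta)$ are Laurent series in $\zeta^{-1}$.
We call $v$ \emph{regular} if they converge absolutely on $|\zeta|=1$, and we impose
\eqref{refl} on this circle.

\subsection{Vertex-face transformation}

For $m\in{\bf Z}$ put $c_m=q^{2m}c$ and $M_m={\cal E}_mJ_m$, where
\[
{\cal E}_m=\exp_q(-q^{m-1}k_-E),\qquad
J_m=\sum_{n\ge0}\frac{((1-q^2)q^mk_+F)^n}{(q^2;q^2)_n}\,
\frac1{(q^2c_mt_0^{-2};q^2)_n}.
\]
On each eigenspace of $d$ these are finite sums and unipotent operators, well
defined by \eqref{par}. So $M_m$ acts invertibly on kets and bras. We also define
\begin{align}
\psi_m(\zeta)&=(1-c_m)\psi-(q^{-2}-1)c_mE\phi\notag\\
&=\oint\frac{dw}{2\pi i}\,\frac{(1-q^2)\,w\,(z-q^{-2}c_mw)}{q(w-q^2z)(w-q^4z)}
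:\!\Phi_-(\zeta)X^-(w)\!:,\label{psim}
\end{align}
where $|q^4z|<|w|<|q^2z|$. The second line follows from \eqref{ope} and
$\psi=q^{-1}\phi E-q^{-2}E\phi$.

The next lemma is a form of the coboundary and conjugation properties of
\cite{Babelon,Rosengren}; see also \cite{Stokman}. We prove the version we need.

\begin{lemma}
Let $W=(1+c)t_0+(q-q^{-1})(k_-e_0+qk_+t_0f_0)$. Then
\begin{gather}
(\phi+q^mk_-\psi)M_m=M_{m-1}\phi,\qquad
(\psi-q^mk_+\phi)M_m=M_{m+1}\psi_m,\label{IRF}\\
WM_0=M_0(t_0+ct_0^{-1}).\label{W}
\end{gather}
\end{lemma}

\begin{proof}
After rescaling $k_\pm$ we may take $m=0$. From
$\phi E^n=q^{-n}E^n\phi+q[n]E^{n-1}\psi$ we get
$(\phi+k_-\psi){\cal E}_0={\cal E}_{-1}\phi$. Also $\psi{\cal E}_0={\cal E}_1\psi$
and ${\cal E}_{-1}={\cal E}_1(1-(q^{-2}-1)k_-E)$. Since
$\psi-k_+\phi=(1-c)\psi-k_+(\phi+k_-\psi)$, it follows that
\[
(\psi-k_+\phi){\cal E}_0={\cal E}_1(\psi_0-k_+\phi).
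\]
Let $t_0u=q^hu$. Then $J_0u=\sum_nj_nF^nu$, where $j_0=1$ and
\begin{equation}\label{rec}
[n](1-cq^{2n-2h})\,j_n=q^{1-n}k_+\,j_{n-1}.
\end{equation}
By \eqref{int} and the relations of $U_q(sl(2))$,
\[
\psi F^n=q^nF^n\psi+[n]F^{n-1}\phi,\qquad
E\phi F^nu=q^nF^nE\phi u+q^{n-h+1}[n][h-n]F^{n-1}\phi u.
\]
Hence $\psi_0F^nu=q^nF^n\psi_0u+[n](1-cq^{2n-2h})F^{n-1}\phi u$. The eigenvalues of
$t_0$ on $\phi u$ and $\psi_0u$ are $q^{h-1}$ and $q^{h+1}$. With \eqref{rec} this gives
\[
\phi J_0u=\sum_nq^{-n}j_nF^n\phi u=J_{-1}\phi u,\qquad
(\psi_0-k_+\phi)J_0u=\sum_nq^nj_nF^n\psi_0u=J_1\psi_0u,
\]
which proves \eqref{IRF}.

The recursion \eqref{rec} is also equivalent to
\[
J_0(t_0+ct_0^{-1})=(t_0+ct_0^{-1}-(1-q^2)k_+t_0F)J_0.
\]
From $t_0E=q^2Et_0$ and $[E,t_0F]=(t_0-t_0^{-1})/(q-q^{-1})$ we find
\[
{\cal E}_0t_0=(t_0+(q-q^{-1})k_-e_0){\cal E}_0,\qquad
(1-q^2)[{\cal E}_0,t_0F]=k_-(t_0{\cal E}_0-{\cal E}_0t_0^{-1}).
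\]
These three identities give \eqref{W}.
\end{proof}

\subsection{Boundary vacuum state}

Define the Gaussian states $\ket\Omega=e^{\cal F}\ket0$ and $\bra\Omega=\bra0e^{\cal G}$ by
\begin{align*}
{\cal F}&=\sum_{n\ge1}\Big(-\frac{nq^{6n}}{2[2n][n]}a_{-n}^2+\beta_na_{-n}\Big),&
\beta_n&=-\frac{\theta_nq^{5n/2}(1-q^n)+q^{7n/2}(r_1^n+r_2^n)}{[2n]},\\
{\cal G}&=\sum_{n\ge1}\Big(-\frac{nq^{-2n}}{2[2n][n]}a_n^2+\delta_na_n\Big),&
\delta_n&=\frac{\theta_nq^{-3n/2}(1-q^n)-q^{-5n/2}(r_1^n+r_2^n)}{[2n]}.
\end{align*}
They are the states of \cite{JKKKM} with $r^n$ replaced by $r_1^n+r_2^n$, and are
trigonometric counterparts of those of \cite{MW}.

\begin{theorem}\label{thm:vac}
Under \eqref{par}, the vectors $\bra B=\bra\Omega M_0^{-1}$ and
\begin{equation}\label{B}
\ket B=M_0\ket\Omega=\exp_q\Big(-\frac{k_-}{q}e_0t_0^{-1}\Big)
\sum_{n\ge0}\frac{((1-q^2)k_+f_0)^n}{(q^2;q^2)_n(r_1r_2;q^2)_n}\;e^{\cal F}\ket0
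\end{equation}
are regular solutions of \eqref{refl}. Their pairing, summed degree by degree, is
\begin{equation}\label{norm}
\langle B|B\rangle=\frac{(q^4c;q^4)_\infty}{(q^6;q^8)_\infty(q^2c;q^4)_\infty}
\prod_{j=1}^2\frac{(q^4r_j^2;q^8)_\infty}{(q^2r_j^2;q^8)_\infty}.
\end{equation}
\end{theorem}

\begin{proof}
We apply \eqref{scalar} to both equations, with $k_+$ and $k_-$ exchanged for the
bra, and then use \eqref{IRF}. For any vectors of the form $M_0\ket\Omega$ and
$\bra\Omega M_0^{-1}$, the equations \eqref{refl} become the symmetry of
\begin{equation}\label{four}
\begin{aligned}
&\text{(a)}\ \ \varphi(z)\,\Phi_-(\zeta)\ket\Omega,&\qquad
&\text{(b)}\ \ z^{-1}\varphi^*(z)\,\psi_0(\zeta)\ket\Omega,\\
&\text{(a$^*$)}\ \ \zeta^{-1}\varphi^*(z)\,\bra\Omega\Phi_-(\eta),&
&\text{(b$^*$)}\ \ \zeta\varphi(z)\,\bra\Omega\psi_{-1}(\eta).
\end{aligned}
\end{equation}
Put $\lambda_n=[2n][n]/n$. The Gaussian states satisfy
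\[
a_n\ket\Omega=(-q^{6n}a_{-n}+\lambda_n\beta_n)\ket\Omega,\qquad
\bra\Omega a_{-n}=\bra\Omega(-q^{-2n}a_n+\lambda_n\delta_n).
\]
Exponentiating, we obtain
\begin{align*}
e^{Q(z)}\ket\Omega&=\varphi(1/z)\,e^{P(1/z)}\ket\Omega,\\
e^{S^-(q^3x)}\ket\Omega&=(1-x^{-2})(1-qr_1/x)(1-qr_2/x)\,e^{R^-(q^3/x)}\ket\Omega,\\
\bra\Omega e^{P(q^{-2}/z)}&=\varphi^*(1/z)\,\bra\Omega e^{Q(q^{-2}z)},\\
\bra\Omega e^{R^-(qx)}&=\frac{1-x^2}{(1-r_1x/q)(1-r_2x/q)}\,\bra\Omega e^{S^-(q/x)}.
\end{align*}
The first and third lines show at once that (a) and (a$^*$) are symmetric.

For the other two, set
\begin{align*}
D(x,z)&=(1-qxz)(1-qx/z)(1-qz/x)(1-q/(xz)),\\
A(x;q,z)&=(1-qr_1/x)(1-qr_2/x)(1-qcx/z)(1-qzx).
\end{align*}
Substituting $w=q^3x$ and $w=qx$ in \eqref{psim} gives, respectively,
\begin{align*}
\psi_0(\zeta)\ket\Omega&=(q^2-1)\varphi(1/z)\oint\frac{dx}{2\pi ix}\,
\frac{(x-x^{-1})A(x;q,z)}{D(x,z)}\\
&\qquad\times e^{P(z)+P(1/z)+R^-(q^3x)+R^-(q^3/x)}e^{-\alpha/2}\ket\Omega,\\
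\bra\Omega\psi_{-1}(\eta)&=(q^2-1)\zeta\varphi^*(1/z)\oint\frac{dx}{2\pi ix}\,
\frac{(x-x^{-1})A(x;q^{-1},z^{-1})}{D(x,z)\prod_j(1-r_jx/q)(1-r_j/(qx))}\\
&\qquad\times\bra\Omega e^{Q(q^{-2}z)+Q(q^{-2}/z)+S^-(qx)+S^-(q/x)}e^{-\alpha/2}.
\end{align*}
The contours are circles with $|qz^{\pm1}|<|x|<|z/q|$ in the first integral, and
$|q/z|<|x|<\min(|z^{\pm1}/q|,|q/r_j|)$ in the second. Each component of the
exponentials is a Laurent polynomial. The contours exist for
$|z|>\max(|q|,|r_1|,|r_2|)$, so all components are holomorphic there.
By \eqref{IRF}, both vectors are regular.

Now let $|z|=1$, and assume first that $|r_j|<|q|$. Both contours can be taken to be
$|x|=1$. Apart from $(x-x^{-1})A$, the integrands are invariant under $x\to1/x$ and
under $z\to1/z$. So we may replace $A$ by its antisymmetric part in $x$. Because
$c=r_1r_2$, the coefficients of $x^2$ and $x^{-2}$ in $A$ are equal, and
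\[
A(x;q,z)-A(x^{-1};q,z)=-qz(1-q^2c)(1-r_1/z)(1-r_2/z)(x-x^{-1}).
\]
Thus (b) and (b$^*$) are $\varphi^*(z)\varphi^*(1/z)$ times symmetric integrals.
Analyticity in $r_1,r_2$ extends this to $|r_j|<1$.

Finally $\langle B|B\rangle=\langle\Omega|\Omega\rangle$ in each degree. For one
oscillator with $[a,a^\dagger]=\lambda$, the standard Gaussian formula is
\begin{multline}\label{gauss}
\bra0e^{\gamma'a^2/2\lambda+\delta a}\,e^{Xa^\dagger}e^{Ya}\,
e^{\gamma a^{\dagger2}/2\lambda+\beta a^\dagger}\ket0\\
=\frac{e^{-\lambda XY}}{\sqrt{1-\gamma\gamma'}}
\exp\Big(\lambda\,\frac{\gamma'(\beta+X)^2+\gamma(\delta+Y)^2+2(\beta+X)(\delta+Y)}
{2(1-\gamma\gamma')}\Big).
\end{multline}
We use it for the $n$-th mode with $\gamma=-q^{6n}$, $\gamma'=-q^{-2n}$ and $X=Y=0$.
With $s_n=r_1^n+r_2^n$ it gives
\[
\langle\Omega|\Omega\rangle=(q^4;q^4)_\infty^{-1/2}
\exp\sum_{n\ge1}\frac{q^{2n}}{2n(1+q^{2n})}
\Big(s_n^2+2\theta_n(q^{-n}-1)s_n-2\theta_n\frac{1-q^n}{1+q^n}\Big),
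\]
which is \eqref{norm}. With $\tau^d$ inserted, the same formula is holomorphic in a
neighbourhood of $|\tau|\le1$. So the sum over degrees converges.
\end{proof}

For a triangular boundary, $M_0^{-1}$ reduces to $\exp_q(-sf_0)$ or
$\exp_{q^{-1}}(sq^{-1}e_0t_0^{-1})$. We then recover the states
${}_B\langle0;\pm|$ of \cite{Kojima}.

\subsection{Uniqueness}

A prime will denote the exchange of $k_+$ and $k_-$.

\begin{theorem}\label{thm:uniq}
Every regular solution of \eqref{refl} is a multiple of $\ket B$, respectively
$\bra B$. Moreover $\bra B^t=(1-c)\ket{B'}$.
\end{theorem}

\begin{proof}
Let $\ket v$ be a regular solution. Write $M_0^{-1}\ket v=\sum_n\ket{v_n}$, with
$\partial=2n$ on $\ket{v_n}$. Condition (a) of \eqref{four} holds for each $\ket{v_n}$.
Multiply it by the symmetric factor $e^{-P(z)-P(1/z)}/(\varphi(z)\varphi(1/z))$.
We find that
\[
z^n\,\varphi(1/z)^{-1}e^{-P(1/z)}e^{Q(z)}\ket{v_n}=z^n\big(\ket{v_n}+O(z^{-1})\big)
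\]
is symmetric. Its components converge absolutely on $|z|=1$, so we may compare
Fourier coefficients. For $n<0$ this gives $\ket{v_n}=0$. For $n=0$ it gives
$e^{Q(z)}\ket{v_0}=\varphi(1/z)e^{P(1/z)}\ket{v_0}$. Write $\ket{v_0}=f\ket\Omega$,
with $f$ a formal power series in the $a_{-m}$. Then $f$ is invariant under the
translation $e^{Q(z)}$. Successive powers of $z^{-1}$ show that all derivatives of
$f$ vanish. So $\ket{v_0}$ is a multiple of $\ket\Omega$.

Similarly, let $\bra u$ be a regular solution and $\bra uM_0=\sum_n\bra{u_n}$.
Condition (a$^*$) says that
\[
z^{-n}\,\varphi^*(1/z)^{-1}\bra{u_n}e^{P(q^{-2}/z)}e^{-Q(q^{-2}z)}
=z^{-n}\big(\bra{u_n}+O(z^{-1})\big)
\]
is symmetric. The series converges because $|r_j|<1$. Hence $\bra{u_n}=0$ for $n>0$.

By \eqref{W}, the decomposition $\ket v=\sum_nM_0\ket{v_n}$ is the spectral
decomposition for $W$. The eigenvalues $q^{1-2n}+cq^{2n-1}$ are distinct by
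\eqref{par}. By \eqref{transp}, $\ket v^t$ is a regular bra solution for the primed
parameters. It therefore vanishes on the eigenspaces of $W'$ with $n>0$. Since
$W'=W^t$, this means $\ket{v_n}=0$ for $n>0$. So $\ket v$ is a multiple of $\ket B$.
The statement for bras follows by transposition.

The degree-zero parts of $\bra B^t$ and $(1-c)\ket{B'}$ both equal
$\ket0+k_-f_0\ket0$. This fixes the constant.
\end{proof}

\section{Ground state}

In this section the parameters are Hermitian. A state $\omega$ on the algebra of
local operators is a \emph{ground state} of $H_B$ if
\[
\omega(A^\dagger[H_B,A])\ge0\qquad\text{for every local }A.
\]
This is the standard definition for an infinite system \cite{BR}. The commutator is
a finite sum.

\subsection{Hilbert space}

The bilinear form of section 2.2 is positive definite on the real span of the
vectors $f_{j_1}\cdots f_{j_n}\ket i$. Indeed, on the weight space $\mu$ it is
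Kashiwara's polarization times $q^{(\mu,\mu)-(\Lambda_i,\Lambda_i)}$, an even power
of $q$. The Gram matrix of the polarization in the global basis is polynomial in $q$
and is the identity at $q=0$ \cite{Kashiwara}. It is nondegenerate for $-1<q<0$,
because $V(\Lambda_i)$ stays irreducible. Let ${\cal H}^{(i)}$ be the Hilbert space
completion of $V(\Lambda_i)$, and let ${\cal A}$ be the annulus
$1\le|\zeta|\le|q|^{-1}$.

\begin{lemma}\label{lem:bdd}
For $\zeta\in{\cal A}$, $\sqrt g\,\Phi_\ep(\zeta)$ extends to an operator of norm at
most $1$. It is strongly continuous on ${\cal A}$ and holomorphic inside. For
$|\zeta|=1$, the map
$U(\zeta)=\sqrt g\,\Phi(\zeta):{\cal H}^{(i)}\to{\cal H}^{(1-i)}\otimes V$ is unitary.
\end{lemma}

\begin{proof}
The coefficients of $\Phi_\ep(\zeta)$ are real. For $|\zeta|=1$, \eqref{transp} thus
shows that its adjoint is $\Phi^*_\ep(\zeta)$. The sums over intermediate states in
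\eqref{inv} converge, so \eqref{inv} says that $U(\zeta)$ is unitary. This gives the
bound on the inner circle, and taking adjoints gives it on the outer circle.

Matrix elements between vectors of the modules are Laurent polynomials in $\zeta$.
The maximum principle gives the bound on ${\cal A}$, and holomorphy follows. For a
weight vector $u$ we have $\Phi_\ep(\zeta)u=\sum_n\zeta^nu_n$ with orthogonal $u_n$.
The series converges in norm on both circles, hence uniformly on ${\cal A}$.
This gives strong continuity.
\end{proof}

The next lemma is an operator version of the argument by which the largest
eigenvalue was inferred in \cite[\S2.4]{JKKKM}.

\begin{lemma}\label{lem:T}
For $\zeta\in{\cal A}$ we have $\|T_B(\zeta)\|\le1$, and $T_B(\zeta)$ is self-adjoint
for real $\zeta$. Moreover $\ket B\in{\cal H}^{(0)}$, $\bra B=(1-c)\ket B^\dagger$
and $T_B(\zeta)\ket B=\ket B$.
\end{lemma}

\begin{proof}
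Since $|r_j|<1$, the matrix $K(\zeta)$ has no pole in ${\cal A}$. The map
$\zeta\mapsto\eta$ preserves ${\cal A}$ and exchanges its boundary circles.
So $T_B$ is bounded, strongly continuous on ${\cal A}$ and holomorphic inside.
We have $K(\zeta)^\dagger=K(\bar\zeta)$, which together with \eqref{transp} gives
self-adjointness for real $\zeta$.

For $|\zeta|=1$ the matrix $K(\zeta)$ is unitary, and hence so is
$T_B(\zeta)=U(\zeta^{-1})^{-1}K(\zeta)U(\zeta)$. Relations \eqref{exch} and
\eqref{cross} give $T_B(\eta)=T_B(\zeta)$ for $|\zeta|=1$, first for $z^2\ne1$ and
then by continuity. Thus $T_B$ is unitary on both circles. The maximum principle
gives $\|T_B(\zeta)\|\le1$.

The complex conjugate of $\ket B$ is a regular solution for the primed parameters.
By Theorem \ref{thm:uniq} and comparison in degree zero, it equals $\ket{B'}$.
Hence $\bra B=(1-c)\ket B^\dagger$, and $\ket B$ has finite norm by \eqref{norm}.
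Equation \eqref{refl} now reads $T_B(\zeta)\ket B=\ket B$ on $|\zeta|=1$.
By analyticity it holds on ${\cal A}$.
\end{proof}

\subsection{Local operators and minimality of the energy}

For $|\zeta_j|=1$, consider the unitary operators
\[
U(\zeta_N,\dots,\zeta_1)=g^{N/2}\sum_{\ep_1,\dots,\ep_N}
\Phi_{\ep_N}(\zeta_N)\cdots\Phi_{\ep_1}(\zeta_1)\otimes
v_{\ep_N}\otimes\cdots\otimes v_{\ep_1},
\]
and put $U_N=U(1,\dots,1)$. For $A$ acting on the first $N$ sites let
$\pi(A)=U_N^{-1}(1\otimes A)U_N$. This is the usual realization of local operators
\cite{JM}. It does not depend on $N$, and by Lemma \ref{lem:bdd} it is a
$*$-representation on ${\cal H}^{(0)}$.

\begin{theorem}\label{thm:gs}
For every $-1<q<0$ and every boundary field with $h_z>0$ and $h_-=\overline{h_+}$,
\[
\omega(A)=\frac{\bra B\pi(A)\ket B}{\langle B|B\rangle}
\]
is a ground state of $H_B$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:T}, $\omega$ is the state of a unit vector $\Psi$ proportional to
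$\ket B$. For $|\zeta|=1$, relation \eqref{exch} gives, with $N+1$ arguments,
\begin{align*}
U(1,\dots,1,\zeta)&=\check R_1\cdots\check R_N\,U(\zeta,1,\dots,1),\\
U(\zeta^{-1},1,\dots,1)&=\check R_N\cdots\check R_1\,U(1,\dots,1,\zeta^{-1}).
\end{align*}
We also have $T_B(\zeta)=U(1,\dots,1,\zeta^{-1})^{-1}K_1U(1,\dots,1,\zeta)$. Therefore
\[
T_B(\zeta)=U_N^{-1}\Big(g\sum_{\ep,\ep'}\Phi^*_\ep(\zeta^{-1})\Phi_{\ep'}(\zeta)
\otimes{\cal K}(\zeta)_\ep^{\ep'}\Big)U_N,
\]
where $\ep,\ep'$ refer to site $N+1$. By Lemma \ref{lem:bdd}, this identity extends to
the points of ${\cal A}$ near the unit circle. For $A$ on the first $N$ sites it gives
\[
[T_B(\zeta),\pi(A)]=U_N^{-1}\Big(g\sum_{\ep,\ep'}\Phi^*_\ep(\zeta^{-1})\Phi_{\ep'}(\zeta)
\otimes[{\cal K}(\zeta),A]_\ep^{\ep'}\Big)U_N.
\]
Divide by $\zeta-1$ and let $\zeta\downarrow1$. By \eqref{der} and strong continuity,
the limit is $\frac{4q}{1-q^2}\pi([H_B,A])$. Put $\Psi_A=\pi(A)\Psi$.
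Since $T_B(\zeta)\Psi=\Psi$, we obtain
\[
\frac{4q}{1-q^2}\,\omega(A^\dagger[H_B,A])
=\lim_{\zeta\downarrow1}\frac{(\Psi_A,T_B(\zeta)\Psi_A)-\|\Psi_A\|^2}{\zeta-1}\le0
\]
by Lemma \ref{lem:T}. As $q<0$, the theorem follows.
\end{proof}

The case $h_z<0$ follows by spin reversal. The case $h_z=0$ is treated at the end
of section 4.1.

\section{Correlation functions}

\subsection{Integral formula}

We return to general parameters \eqref{par}. For $A$ on the first $N$ sites we define
\[
\langle A\rangle=\frac{g^N}{\langle B|B\rangle}\sum_{\ep,\ep'}
A_{\ep_N\cdots\ep_1}^{\ep_N'\cdots\ep_1'}\,
\bra B\Phi^*_{\ep_1}(1)\cdots\Phi^*_{\ep_N}(1)\Phi_{\ep_N'}(1)\cdots\Phi_{\ep_1'}(1)\ket B.
\]
The sums over intermediate states are taken in Abel's sense: we insert $\tau^d$
between all factors and let $\tau\uparrow1$. For Hermitian parameters
$\langle A\rangle=\omega(A)$, by Lemmas \ref{lem:bdd} and \ref{lem:T}.

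Let $v_\pm^*$ be the dual basis of $v_\pm$, and put
\[
\xi^{(m)}_\ep=v_\ep-\ep q^mk_{-\ep}v_{-\ep},\qquad
\xi^{*(m)}_\ep=v^*_\ep-\ep q^mk_\ep v^*_{-\ep}.
\]
Then $\xi^{*(m)}_\ep(\xi^{(m)}_{\ep'})=(1-c_m)\delta_{\ep\ep'}$. For
$\mu,\nu\in\{\pm\}^N$ let $m_j=\mu_1+\dots+\mu_j$ and $n_j=\nu_1+\dots+\nu_j$,
with $m_0=n_0=0$. The $4^N$ operators
\[
{\cal O}_{\mu\nu}=\xi^{(m_{N-1})}_{\mu_N}\xi^{*(n_{N-1})}_{\nu_N}\otimes\cdots\otimes
\xi^{(m_0)}_{\mu_1}\xi^{*(n_0)}_{\nu_1}
\]
form a basis of ${\rm End}(V^{\otimes N})$.

Suppose that $l=(m_N-n_N)/2\ge0$. We list $N$ polynomials $p_1,\dots,p_N$ in the
following order.
\begin{itemize}
\item[(L)] For each $j$ with $\mu_j=-$, in increasing order of $j$:
\[
-(1-c_{m_{j-1}}y)\,(qy-q)^{j-1}(q^2y-1)^{N-j}.
\]
\item[(M)] Then $l$ copies of $-q^{n_N+l-1}k_-\,(qy-q)^N$.
\item[(R)] Then, for each $j$ with $\nu_j=+$, in decreasing order of $j$:
\[
(1-c_{n_{j-1}}y)\,(qy-q)^{j-1}(y-q^2)^{N-j}.
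\]
\end{itemize}
Finally put $\vartheta(y)=(q^2y;q^2)_\infty(q^2/y;q^2)_\infty$ and
\[
w_N(y)=\frac{(q^4;q^4)_\infty\,\vartheta(1)^N\,\Theta_{q^4}(q^2y^2)}
{(1-y)^N\,\vartheta(y)^{2N}}\prod_{j=1}^2\frac{1-r_j}{1-r_jy}.
\]

\begin{theorem}\label{thm:cor}
If $m_N\ge n_N$, then
\begin{equation}\label{main}
\langle{\cal O}_{\mu\nu}\rangle=(-q)^{-N(N-1)/2}
\oint\prod_{a=1}^N\frac{dy_a}{2\pi i}\,w_N(y_a)\,p_a(y_a)
\prod_{a<b}\frac{(y_a-y_b)\,\vartheta(y_ay_b)\,\vartheta(y_a/y_b)}{y_b-q^2y_a}.
\end{equation}
The contours are $|y_a|=1+\varepsilon$ for type (L) and $|y_a|=1-\varepsilon$ otherwise,
with $\varepsilon>0$ small. If $m_N<n_N$, then $\langle{\cal O}_{\mu\nu}\rangle$ is given
by the formula for $\langle{\cal O}_{\nu\mu}\rangle$ with $k_-$ replaced by $k_+$.
\end{theorem}

\begin{proof}
The last statement follows by transposition, from \eqref{transp} and
Theorem \ref{thm:uniq}. So let $l\ge0$.

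\emph{Step 1: reduction to Gaussian states.}
Relations \eqref{IRF} at $\zeta=1$ and $\zeta=-q^{-1}$ read
\begin{align*}
(\Phi_-(1)+q^mk_-\Phi_+(1))M_m&=M_{m-1}\Phi_-(1),\\
(\Phi_+(1)-q^mk_+\Phi_-(1))M_m&=M_{m+1}\psi_m(1),\\
M_m^{-1}(\Phi^*_+(1)-q^mk_-\Phi^*_-(1))&=\Phi_-(-q^{-1})M_{m+1}^{-1},\\
M_m^{-1}(\Phi^*_-(1)+q^mk_+\Phi^*_+(1))&=-q\,\psi_{m-1}(-q^{-1})M_{m-1}^{-1}.
\end{align*}
The combinations on the left are those selected by $\xi^{*(m)}_\mp$ and
$\xi^{(m)}_\pm$. Since $M_m$ commutes with $\tau^d$, we obtain, order by order in $\tau$,
\[
\langle{\cal O}_{\mu\nu}\rangle=\frac{g^N}{\langle\Omega|\Omega\rangle}\,
\bra\Omega Z^*_1\cdots Z^*_N\;M_{m_N}^{-1}M_{n_N}\;Z_N\cdots Z_1\ket\Omega.
\]
Here $Z_j=\Phi_-(1)$ if $\nu_j=-$, and $Z_j=\psi_{n_{j-1}}(1)$ if $\nu_j=+$.
Likewise $Z_j^*=\Phi_-(-q^{-1})$ if $\mu_j=+$, and $Z_j^*=-q\psi_{m_j}(-q^{-1})$ if $\mu_j=-$.

By weight conservation, only the part of $M_{m_N}^{-1}M_{n_N}$ that multiplies the
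eigenvalue of $t_0$ by $q^{2l}$ contributes. Now
\[
M_{m_N}^{-1}M_{n_N}=J_{m_N}^{-1}\,\big((1-q^2)q^{n_N-1}k_-E;q^2\big)_l\,J_{n_N}.
\]
The middle factor is a polynomial of degree $l$ in $E$. The outer factors are $1$
plus terms containing $F$. The contributing part is therefore
\[
\big(-(1-q^2)q^{n_N+l-2}k_-E\big)^l.
\]
It plays the role of the tail operator of \cite{LP,Hara}.

\emph{Step 2: normal ordering.}
The product contains $2N$ operators $\Phi_-$ and $N$ currents $X^-(q^2y_a)$, which
we number from the left. They occur in the order (L), (M), (R). By \eqref{ope}, the
mutual contractions and the zero modes of the $\Phi_-$ give
\begin{equation}\label{f1}
g^{-N}(1-q^2)^{N^2}(-q)^{N(3N+1)/2}.
\end{equation}
The kernels in \eqref{psim} and in $E$, the scalar factors of Step 1, and all
contractions involving a current give
\begin{equation}\label{f2}
\prod_{a=1}^N\frac{dy_a}{2\pi i}\,
\frac{(1-q^2)\,q^{2-4N}\,y_a\,p_a(y_a)}{[(y_a-1)(y_a-q^2)(q^2y_a-1)]^N}
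\prod_{a<b}q^4(y_a-y_b)(y_a-q^2y_b).
\end{equation}
The stated contours satisfy all the inequalities in \eqref{ope} and \eqref{psim}.

\emph{Step 3: Gaussian average.}
It remains to find the normalized expectation $I$ of
$e^{\sum X_na_{-n}}e^{\sum Y_na_n}$, where
\[
X_n=\frac{q^{5n/2}}{[n]}\,u_n,\qquad Y_n=-\frac{q^{-3n/2}}{[n]}\,u_{-n},\qquad
u_n=N-\sum_ay_a^n.
\]
Formula \eqref{gauss} gives
\[
\log I=\sum_{n\ge1}\frac1n\Big(
-\frac{q^{2n}(u_n^2+u_{-n}^2)+2q^{4n}u_nu_{-n}}{2(1-q^{2n})}
+\frac{\theta_nq^n(u_n+u_{-n})}{1+q^n}-(r_1^n+r_2^n)u_n\Big).
\]
Summing the series, we get
\begin{multline}\label{f3}
I=(1-q^2)^{-N^2-N}\prod_aw_N(y_a)\big[(1-y_a)(1-q^2y_a)(1-q^2/y_a)\big]^N\\
\times\prod_{a<b}\frac{\vartheta(y_ay_b)\,\vartheta(y_a/y_b)}
{(1-q^2y_a/y_b)(1-q^2y_b/y_a)}.
\end{multline}
The product of $g^N$, \eqref{f1}, \eqref{f2} and \eqref{f3} is the integrand of
\eqref{main}, including the prefactor.

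Finally we justify the limit $\tau\uparrow1$. For fixed $\partial$, the operator $d$ is
the oscillator degree plus a nonnegative integer. The insertions $\tau^d$ therefore
multiply each term of the above contractions and exponents by a nonnegative power
of $\tau$, and contribute an overall power of $\tau$. The current-current
contractions are polynomials. All other series converge absolutely and uniformly on
the contours at $\tau=1$, since $|r_j|(1+\varepsilon)<1$. So the Abel limit exists and
equals the value at $\tau=1$.
\end{proof}

A contour of type (L) may be replaced by the circle $|y|=1-\varepsilon$ together with a
small circle around $1$. Then \eqref{main} is continuous as $r_1\to-1$, that is, as
$h_z\downarrow0$ with $h_-=\overline{h_+}$ fixed. Positivity and the ground state
inequality pass to the limit. So \eqref{main} gives a ground state for $h_z=0$ as well.

\subsection{Boundary magnetization}

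\begin{corollary}
Put $\displaystyle\Sigma_j=(1-r_j)^2\sum_{n\ge1}\frac{(-q^2)^n}{(1-r_jq^{2n})^2}$. Then
\begin{align}
\langle\sigma_1^z\rangle&=-\frac{1+r_1r_2}{1-r_1r_2}
-2\,\frac{r_1(1-r_2^2)\Sigma_1-r_2(1-r_1^2)\Sigma_2}{(r_1-r_2)(1-r_1r_2)},\label{mz}\\
\langle\sigma_1^\pm\rangle&=\frac{k_\mp}{1-r_1r_2}
\Big(1+\frac{(1+r_1)(1-r_2)\Sigma_1-(1+r_2)(1-r_1)\Sigma_2}{r_1-r_2}\Big).\label{mp}
\end{align}
For $r_1=r_2$ the right sides are understood as limits.
\end{corollary}

\begin{proof}
We use the identity
\[
\frac{(q^4;q^4)_\infty\,\vartheta(1)\,y\,\Theta_{q^4}(q^2y^2)}{(1-y)^2\,\vartheta(y)^2}
=\sum_{n\in{\bf Z}}\frac{(-q^2)^n\,y}{(y-q^{2n})^2}.
\]
Both sides change sign under $y\to q^2y$, and both are $y/(1-y)^2+O(1)$ at $y=1$.
Their difference is thus holomorphic and bounded on ${\bf C}^\times$, and so it is zero.
Consequently, for a polynomial $p$,
\[
\oint_{|y|=1-\varepsilon}\frac{dy}{2\pi i}\,w_1(y)p(y)
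=\sum_{n\ge1}(-q^2)^n\,\frac{d}{dy}
\Big((1-y)p(y)\prod_j\frac{1-r_j}{1-r_jy}\Big)\Big|_{y=q^{2n}}.
\]
Take $p=1-cy$ and $p=k_-(1-y)$, and expand in partial fractions.
Theorem \ref{thm:cor} gives $\langle{\cal O}_{++}\rangle=I_0$,
$\langle{\cal O}_{+-}\rangle=k_-I_1$ and $\langle{\cal O}_{-+}\rangle=k_+I_1$, where
\[
I_0=-\frac{r_1(1-r_2)^2\Sigma_1-r_2(1-r_1)^2\Sigma_2}{r_1-r_2},\qquad
I_1=(1-r_1)(1-r_2)\frac{\Sigma_1-\Sigma_2}{r_1-r_2}.
\]
The residue at $y=1$ gives $\langle{\cal O}_{--}\rangle=1-c-I_0$. Expanding the Pauli
matrices in the basis ${\cal O}_{\mu\nu}$, we find
\begin{align*}
(1-c)^2\langle\sigma_1^z\rangle&=c^2-1+2(1+c)I_0-4cI_1,\\
(1-c)^2\langle\sigma_1^\pm\rangle&=k_\mp\big(1-c-2I_0+(1+c)I_1\big).
\end{align*}
These simplify to \eqref{mz} and \eqref{mp}.
\end{proof}

Let us specialize to the triangular case $r_1=r$, $r_2=k_+=0$, $k_-=s$. Then
$\langle\sigma_1^z\rangle$ and $\langle\sigma_1^-\rangle=0$ agree with \cite{BK,Kojima}, and
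\[
\langle\sigma_1^+\rangle=s\Big(1+(1-r)\sum_{n\ge1}(-q^2)^n
\frac{2q^{2n}-r(1+q^{4n})}{(1-rq^{2n})^2}\Big).
\]
The series is the one printed there, but the constant term is $1$ instead of $2$.
The limit $r\to1$ confirms the value $1$. In this limit the first spin is frozen by a
boundary term proportional to $\sigma^z-2s\sigma^-$. The right and left eigenvectors
for its lower eigenvalue are $v_-$ and $v_-^*+sv_+^*$, and they give
$\langle\sigma_1^+\rangle=s$. Here $s$ is the parameter of the $K$-matrix. By
\eqref{fields}, the coefficient of $\sigma_1^\pm$ in the Hamiltonian of
\cite{BK,Kojima} should then carry an extra factor $q-q^{-1}$.

\section{Conclusion}

For every $\Delta<-1$ and every real boundary magnetic field, we have obtained a
ground state of the semi-infinite XXZ chain together with all its local correlation
functions. Kojima \cite{Kojima} proposed that, for triangular boundaries, the vacuum
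state is a Gaussian state times one $q$-exponential of Chevalley generators.
Formula \eqref{B} shows what replaces this form for a general boundary of the
$U_q(\widehat{sl}(2))$ chain. The Gaussian state acquires a second parameter, and a
$q$-Bessel factor appears.

We have not classified all ground states of \eqref{H}, nor determined which sequences
of finite chains converge to $\omega$. General boundaries for higher rank and for
$U_q(\widehat{sl}(M|N))$ are also not treated here.

\begin{thebibliography}{99}
\bibitem{Kojima} T. Kojima, Vertex operator approach to semi-infinite spin chain: recent progress, arXiv:1404.5747.
\bibitem{DFJMN} B. Davies, O. Foda, M. Jimbo, T. Miwa and A. Nakayashiki, Diagonalization of the XXZ Hamiltonian by vertex operators, Commun. Math. Phys. 151 (1993) 89.
\bibitem{JM} M. Jimbo and T. Miwa, \emph{Algebraic Analysis of Solvable Lattice Models}, AMS, 1995.
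\bibitem{JKKKM} M. Jimbo, R. Kedem, T. Kojima, H. Konno and T. Miwa, XXZ chain with a boundary, Nucl. Phys. B441 (1995) 437.
\bibitem{BB} P. Baseilhac and S. Belliard, The half-infinite XXZ chain in Onsager's approach, arXiv:1211.6304.
\bibitem{BK} P. Baseilhac and T. Kojima, Correlation functions of the half-infinite XXZ spin chain with a triangular boundary, arXiv:1309.7785.
\bibitem{NT1} G. Niccoli and V. Terras, Correlation functions for open XXZ spin 1/2 quantum chains with unparallel boundary magnetic fields, arXiv:2202.12870.
\bibitem{NT2} G. Niccoli and V. Terras, On the gauge invariant boundary condition in open XXZ chains: SoV bases, elementary blocks and overlaps, arXiv:2608.22365.
\bibitem{PR} B. Pozsgay and O. R\'akos, Exact boundary free energy of the open XXZ chain with arbitrary boundary conditions, J. Stat. Mech. (2018) 113102.
\bibitem{QCYSW} Y. Qiao, J. Cao, W.-L. Yang, K. Shi and Y. Wang, Exact surface energy and helical spinons in the XXZ spin chain with arbitrary non-diagonal boundary fields, arXiv:2102.02643.
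\bibitem{BBR} T. Bargheer, T. Batmunkh and P. Ryan, Boundary one-point functions in the open XXZ spin chain with generic integrable boundaries, arXiv:2610.27062.
\bibitem{Hara} Y. Hara, Correlation functions of the XYZ model with a boundary, arXiv:math-ph/9910046.
\bibitem{MW} T. Miwa and R. Weston, Boundary ABF models, Nucl. Phys. B486 (1997) 517.
\bibitem{LP} M. Lashkevich and Y. Pugai, Free field construction for correlation functions of the eight-vertex model, Nucl. Phys. B516 (1998) 623.
\bibitem{Babelon} O. Babelon, Universal exchange algebra for Bloch waves and Liouville theory, Commun. Math. Phys. 139 (1991) 619.
\bibitem{Rosengren} H. Rosengren, A new quantum algebraic interpretation of the Askey--Wilson polynomials, Contemp. Math. 254 (2000) 371.
\bibitem{Stokman} J. V. Stokman, Vertex-IRF transformations, dynamical quantum groups and harmonic analysis, arXiv:math/0305324.
\bibitem{dVG} H. J. de Vega and A. Gonz\'alez-Ruiz, Boundary K-matrices for the six vertex and the $n(2n-1)$ $A_{n-1}$ vertex models, J. Phys. A26 (1993) L519.
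\bibitem{GZ} S. Ghoshal and A. Zamolodchikov, Boundary S-matrix and boundary state in two-dimensional integrable quantum field theory, Int. J. Mod. Phys. A9 (1994) 3841.
\bibitem{Sklyanin} E. K. Sklyanin, Boundary conditions for integrable quantum systems, J. Phys. A21 (1988) 2375.
\bibitem{Kashiwara} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991) 465.
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.
\end{thebibliography}

\end{document}
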